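\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\tT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RV}{\operatorname{RV}}
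\newcommand{\A}[1]{\textup{A#1}}
\newcommand{\Sy}{\textup{S}}
\newcommand{\Sq}{\ensuremath{\mathrm{S}_0}}
\newcommand{\Hel}{\textup{Hel}}

\begin{document}

\title{The rank theorem for pairs and hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs, in the sense of Akian, Gaubert, and Rowen, over which the two basic theorems of linear algebra hold. The determinant detects linear dependence if and only if the null sums of the pair are those of a doubly distributive hyperfield. The row rank, column rank, and submatrix rank always agree if and only if this hyperfield is either tropical, or consists of the leading terms of a valued field whose maximal ideal is idempotent. In particular, we answer their question on pseudo-classical triples.

The main tool is a Helly theorem for the cones $|c(x)|\le \max_j r_j|x_j|$ over a valued field, which holds in dimension $n$ exactly when the residue field has at least $n$ elements. It also decides when row rank equals column rank over Krasner's hyperfields $K/(1+I)$. We settle the same question for all finite hyperfields.
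\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Pairs were introduced in \cite{JMR}, following the triples of \cite{Row}, as a common setting for classical algebra, tropical algebra, and hyperfields. In a pair $(\mcA,\mcA_0)$, the zero element is replaced by a submodule $\mcA_0$ of ``null'' elements. This suffices to define dependent vectors and singular matrices. The central problem of Akian, Gaubert, and Rowen \cite{AGR} is to find the pairs over which these notions behave as they do over a field. Two statements are at stake.
\begin{itemize}
\item The \textbf{determinant criterion}: a square matrix is singular if and only if its rows are dependent.
\item The \textbf{rank theorem}: the row rank, column rank, and submatrix rank of any matrix are equal.
\end{itemize}

These statements have been proved one structure at a time. For signed tropical numbers the determinant criterion goes back to Gondran and Minoux \cite{GM}, cf.~\cite{AGG2}, whereas the rank theorem fails \cite{AGG1}. Izhakian and Rowen \cite{IR} proved the rank theorem in the supertropical case, and Akian, Gaubert, and Guterman \cite{AGG3} derived it from mean payoff games. Blachar and Sheiner \cite{BlS} obtained it for exploded layered tropical algebras over an algebraically closed field. In \cite[\S 7]{AGR}, the rank theorem is extended to triples of tropical type and is shown to fail for many pairs of the second kind. That paper also asks whether singular matrices have dependent rows over every pseudo-classical triple. Related notions of rank are studied by Baker, Solomon, and Zhang \cite{BSZ}.

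Here we find all the pairs for which either statement holds, without assuming unique negation, metatangibility, or a semiring structure. The determinant criterion holds precisely when the null sums of the pair are those of a doubly distributive hyperfield. The rank theorem holds precisely when, in addition, $1\boxplus 1\ne\{1\}$ in this hyperfield. The classification of Bowler and Su \cite{BSu} makes both lists explicit.

The list for the rank theorem contains cases beyond the known ones, such as the leading terms of Puiseux series over any field, even a finite one. We treat these, together with the tropical case, by a Helly theorem over valued fields. That theorem also applies where determinants give the wrong answer, and so leads us to study the equality of row rank and column rank on its own. We decide this equality for Krasner's original hyperfields \cite{Kr} and for finite hyperfields. We do not decide it for arbitrary infinite pairs.

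\subsubsection*{The plan of the paper}

In \S\ref{back} we recall pairs and hyperfields, together with the examples that occur in the classification. In \S\ref{conds} we bring in Conditions \A1--\A4 of \cite{AGR} and state the five main theorems. Their proofs occupy the rest of the paper.

In \S\ref{tohyp} we recover a hyperfield from the linear algebra of a pair. The determinant criterion (Theorem~\ref{thA}) follows in \S\ref{detsec}, where Example~\ref{pseudo} answers the question on pseudo-classical triples. The Helly theorem (Theorem~\ref{thC}) is proved in \S\ref{hellysec} and yields the rank theorem (Theorem~\ref{thB}) in \S\ref{ranksec}. Finally, \S\ref{symsec} compares row rank with column rank (Theorems~\ref{thD} and~\ref{thE}).

\section{Algebraic background}\label{back}

\subsection{Pairs and their null sums}

We need only part of the standing hypotheses of \cite{AGR}.

\begin{assump}\label{stand}
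A \textbf{pair} $(\mcA,\mcA_0)$ is given by the following data.
\begin{enumerate}
\item $\tT$ is a cancellative commutative monoid, contained in a commutative monoid $(\mcA,+,0)$. It acts on $\mcA$ by additive endomorphisms, extending its own multiplication.
\item $\mcA_0$ is a $\tT$-submodule of $\mcA$ disjoint from $\tT$. If $a\in\tT$, $b\in\mcA$, and $ab\in\mcA_0$, then $b\in\mcA_0$.
\item There is a fixed element $1^\dag\in\tT$ with $1+1^\dag\in\mcA_0$.
\end{enumerate}
\end{assump}

Let $G$ be the group of fractions of $\tT$, and let $\N[G]$ be the semiring of formal sums of elements of $G$. We write $0$ for the empty sum, and $G_0=G\cup\{0\}$.

\begin{definition}
A formal sum $\alpha\in\N[G]$ is \textbf{null} if, after its denominators are cleared, its value in $\mcA$ lies in $\mcA_0$. The pair is \textbf{uniquely negated} if $1^\dag$ is the only $g\in G$ for which $1+g$ is null.
\end{definition}

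By Assumption~\ref{stand}(ii), the choice of common denominator is irrelevant. The null sums form an ideal $\mathcal N$ of $\N[G]$ which contains $1+1^\dag$ and is disjoint from $G$. Conversely, each such ideal gives a pair $(\N[G],\mathcal N)$. Everything below depends only on $G$, $\mathcal N$, and $1^\dag$.

In a uniquely negated pair $(1^\dag)^2=1$, since $1+(1^\dag)^{-1}$ is null. We then write $-\alpha$ for $1^\dag\alpha$. There is no cancellation in $\N[G]$; thus $1-1$ is a formal sum with two terms.

\subsection{Hyperfields}

A \textbf{hyperfield} $\mcH$ is an abelian group $\mcH^\times$ with an absorbing element $0$ adjoined, together with a commutative and associative addition $\boxplus$ whose values are nonempty subsets of $\mcH$. One requires that $0\boxplus a=\{a\}$, that $a(b\boxplus c)=ab\boxplus ac$, and that each $a$ has a unique $-a$ with $0\in a\boxplus(-a)$.

For a formal sum $\alpha=\sum a_i$, let $[\alpha]=a_1\boxplus\dots\boxplus a_p$, and call $\alpha$ null when $0\in[\alpha]$. In this way $\mcH$ becomes a uniquely negated pair, with the same null sums as the hyperfield pair of \cite{AGR}. The sum $\alpha-\beta$ is null if and only if $[\alpha]\cap[\beta]\neq\emptyset$. In particular, $z\in[\alpha]$ if and only if $\alpha-z$ is null, so $\mcH$ is determined by its group and its null sums.

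\begin{definition}\leavevmode
\begin{enumerate}
\item $\mcH$ is \textbf{doubly distributive} if $(a\boxplus b)(c\boxplus d)=ac\boxplus ad\boxplus bc\boxplus bd$ for all $a,b,c,d$. (The inclusion $\subseteq$ always holds.)
\item $\mcH$ is \textbf{stringent} if $a\boxplus b$ is a singleton whenever $b\ne -a$.
\item A pair is \textbf{modeled on} $\mcH$ if there is a surjective homomorphism $\varphi:G\to\mcH^\times$ such that $\sum g_i$ is null exactly when $\sum\varphi(g_i)$ is null.
\end{enumerate}
\end{definition}

\subsection{Examples of hyperfields}

Let $K$ be a field and $U$ a subgroup of $K^\times$. The \textbf{quotient hyperfield} $K/U$ has group $K^\times/U$. A \textbf{lift} of a formal sum is an element of $K$ obtained by adding up one representative of each term. The sum is null when $0$ is one of its lifts.

Valuations are written multiplicatively. A \textbf{valued field} $K$ thus has a surjective, multiplicative, ultrametric map $|\cdot|:K\to\Gamma_0=\Gamma\cup\{0\}$, where $\Gamma$ is any totally ordered abelian group, possibly trivial. We write $\mcO$, $\mm$, and $k$ for the valuation ring, its maximal ideal, and the residue field. Note that $\mm^2\ne\mm$ exactly when $\mm$ is a nonzero principal ideal.

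\begin{example}\label{exs}
In (i)--(iii), $K$ is a valued field, and we consider the formal sum represented by $a_1,\dots,a_p\in K^\times$, where $p\ge1$ and $|a_1|$ is maximal.
\begin{enumerate}
\item For an ideal $I\subseteq\mm$ of $\mcO$, we have Krasner's hyperfield $K/(1+I)$. The sum is null if and only if $\sum a_i\in Ia_1$. For $I=\mm$ this is the \textbf{leading term hyperfield} $\RV(K)$. Every field is of this form, with the trivial valuation.
\item For $k$ infinite, $K/\mcO^\times$ is a \textbf{tropical hyperfield}. The sum is null if and only if $|a_i|=|a_1|$ for some $i\neq 1$.
\item For $k$ ordered, let $U$ consist of the units with positive residue. Then $K/U$ is a \textbf{signed tropical hyperfield}. The sum is null if and only if some $a_i/a_1$ has negative residue.
\item A hyperfield is \textbf{weak} if every sum of at least three nonzero terms is null, cf.~\cite{BB}.
\end{enumerate}
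\end{example}

\begin{proposition}[Bowler and Su \cite{BSu}]\label{BS}
Every doubly distributive hyperfield is stringent. Every stringent hyperfield is tropical, signed tropical, or of the form $\RV(K)$.
\end{proposition}

\begin{proof}
Both assertions are in \cite{BSu}, where the classification has the following form. For $\mcH$ stringent there is an exact sequence $1\to R^\times\to\mcH^\times\to\Gamma\to1$, with $\Gamma$ ordered and $R$ the Krasner hyperfield $\{0,1\}$, the sign hyperfield, or a field. A nonempty sum is null exactly when its terms of largest image in $\Gamma$, divided by one of them, form a null sum in $R$.

Let us indicate how to get $K$. Given an abelian extension $E$ of $\Gamma$ by $k^\times$, identify the two copies of $k^\times$ in the group algebra $k[E]$. Each element of the resulting ring is uniquely a sum of elements of $E$ with distinct images in $\Gamma$. Leading terms multiply, so the ring is a domain. Its fraction field $K$ is valued, with residue field $k$ and $K^\times/(1+\mm)=E$. If $R$ is a field, take $k=R$ and $E=\mcH^\times$. Otherwise take $k=\Q$, with $E=\mcH^\times\times\Q^\times$ in the Krasner case and $E=\mcH^\times\times\Q_{>0}$ in the sign case.
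\end{proof}

\section{Conditions on rank (with statements of Theorems \ref{thA}--\ref{thE})}\label{conds}

\subsection{Dependence and singularity}

Matrices have entries in $\N[G]$. A matrix is \textbf{tangible} if its entries are in $G_0$.

\begin{definition}
Let $A=(a_{i,j})$ be an $m\times n$ matrix.
\begin{enumerate}
\item A \textbf{solution} of $A$ is a vector $x\in G_0^n$ such that $\sum_j a_{i,j}x_j$ is null for each $i$. We often describe a row by this linear form.
\item The columns of $A$ are \textbf{dependent} if $A$ has a nonzero solution. The \textbf{column rank} is the largest number of independent columns. Rows are treated by transposing.
\item For $m=n$, let $|A|_+$ and $|A|_-$ be the sums of the products $\prod_i a_{i,\sigma(i)}$ over the even and the odd permutations $\sigma$, respectively. $A$ is \textbf{singular} if both $|A|_++1^\dag|A|_-$ and $1^\dag|A|_++|A|_-$ are null.
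\item The \textbf{submatrix rank} is the largest size of a nonsingular square submatrix.
\end{enumerate}
\end{definition}

After clearing denominators, these are the notions of \cite{AGR}, for the balance relation $\nabla_\dag$ (which is $\nabla_{(-)}$ for triples). Entries in $\N[G]$ account for the non-tangible matrices used there. In a uniquely negated pair, $A$ is singular when its \textbf{determinant} $|A|_+-|A|_-$ is null. If the pair is modeled on $\mcH$, then $A$ and $\varphi(A)$ have the same three ranks.

The first four conditions below come from \cite[\S7]{AGR}. Each condition can be imposed either on tangible matrices or on all matrices.

\begin{description}
\item[Condition \A1] The submatrix rank never exceeds the row rank or the column rank.
\item[Condition \A2] The row rank and the column rank never exceed the submatrix rank.
\item[Condition \A3] A square matrix with independent rows, or with independent columns, is nonsingular.
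\item[Condition \A4] A matrix with fewer rows than columns has a nonzero solution.
\item[Condition \Sy] The row rank equals the column rank.
\item[Condition \Sq] The rows of a square matrix are dependent if and only if its columns are.
\item[Condition \Hel] An $m\times n$ matrix has a nonzero solution, provided that every set of at most $n$ of its rows has one.
\end{description}

\begin{lemma}\label{imps}
The following hold, both for tangible matrices and for all matrices.
\begin{enumerate}
\item \A1 and \A3 together are equivalent to the determinant criterion, which implies \Sq.
\item \Sq{} implies \A4.
\item \Sy{} is equivalent to \Sq{} together with \Hel.
\item The rank theorem is equivalent to the determinant criterion together with \Hel.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Transposition preserves $|A|_\pm$, and vectors are independent as soon as their restrictions to some set of coordinates are.

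(ii) Add zero rows to make the matrix square.

(iii) Assume \Sy. Then \Sq{} is clear. An $m\times n$ matrix with no nonzero solution has $n$ independent rows, and by \Sq{} these rows have no nonzero solution. This is \Hel.

Conversely, take $n$ independent columns of a matrix. By \Hel{} and (ii), they contain an $n\times n$ submatrix $B$ with independent columns. By \Sq{} the rows of $B$ are independent. So the column rank is at most the row rank, and we conclude by transposing.

(iv) The rank theorem implies \A1, \A3, and \Sy. Conversely, under the determinant criterion the matrix $B$ in (iii) is nonsingular, which gives \A2.
\end{proof}

The next observation is taken from \cite{BSZ}, where the matrices are tangible. A \textbf{lift} of a matrix over $K/U$ is obtained by lifting each entry.

\begin{lemma}\label{lifts}
A matrix over $K/U$ has a nonzero solution if and only if one of its lifts has nonzero kernel. Conditions \A1, \A4, and \Sq{} hold for all matrices over $K/U$.
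\end{lemma}

\begin{proof}
Represent a vector by $x\in K^n$. It solves a given row exactly when some lift of that row annihilates $x$, and different rows are lifted independently. This proves the first assertion, and with it \Sq{} and \A4. The determinant of a lift of $A$ is a lift of the determinant of $A$, which gives \A1.
\end{proof}

\subsection{The classification}

\begin{theoalpha}[The determinant criterion]\label{thA}
The following are equivalent for any pair.
\begin{enumerate}
\item Conditions \A1 and \A3 hold for tangible matrices.
\item Conditions \A1 and \A3 hold for all matrices.
\item The pair is modeled on a doubly distributive hyperfield.
\item The pair is modeled on a tropical hyperfield, on a signed tropical hyperfield, or on some $\RV(K)$ with $\mm^2=\mm$.
\end{enumerate}
For a hyperfield, they are also equivalent to Condition \A3 for tangible $4\times4$ matrices.
\end{theoalpha}

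\begin{theoalpha}[The rank theorem]\label{thB}
The following are equivalent for any pair.
\begin{enumerate}
\item The row rank, column rank, and submatrix rank agree for tangible matrices.
\item The three ranks agree for all matrices.
\item The pair is modeled on a doubly distributive hyperfield in which $1\boxplus1\neq\{1\}$.
\item The pair is modeled on a tropical hyperfield, or on some $\RV(K)$ with $\mm^2=\mm$.
\end{enumerate}
For a hyperfield, they are also equivalent to Condition \A2 for tangible $4\times4$ matrices.
\end{theoalpha}

These are proved in \S\ref{detsec} and \S\ref{ranksec}. To pass from the first to the second we need Condition \Hel. For a valued field $K$, a \textbf{cone} in $K^n$ will mean a set
\begin{equation}\label{cone}
C=\Bigl\{x\in K^n:\ |c(x)|\le\max_j r_j|x_j|\Bigr\},
\end{equation}
where $c$ is a linear form and $r_1,\dots,r_n\in\Gamma_0$. Cones need not be closed under addition. They include hyperplanes, as well as the preimages of tropical sectors.

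\begin{theoalpha}[Helly theorem]\label{thC}
For a valued field $K$ and $n\ge2$, the following are equivalent.
\begin{enumerate}
\item A finite family of cones in $K^n$ has a common nonzero point whenever each subfamily of at most $n$ cones has one.
\item The residue field has at least $n$ elements.
\end{enumerate}
\end{theoalpha}

The proof is in \S\ref{hellysec}. The last two theorems, proved in \S\ref{symsec}, do not involve determinants.

\begin{theoalpha}\label{thD}
Let $K$ be a valued field and $I\subseteq\mm$ an ideal of $\mcO$. If $k$ is finite and $I$ is a nonzero principal ideal, then some tangible matrix over $K/(1+I)$ has row rank different from its column rank. In every other case, Condition \Sy{} holds for all matrices over $K/(1+I)$.
\end{theoalpha}

\begin{theoalpha}\label{thE}
A uniquely negated pair with $\tT$ finite satisfies Condition \Sy{} for tangible matrices if and only if it is modeled on a field or on a weak hyperfield.
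\end{theoalpha}

\section{From pairs to hyperfields}\label{tohyp}

In this section all conditions refer to tangible matrices.

\subsection{Unique negation}

\begin{lemma}\label{uniq}
Suppose a pair satisfies the determinant criterion. Then $G$ has a subgroup $U$ such that the nullity of a formal sum depends only on its image in $\N[G/U]$, and the resulting pair on $G/U$ is uniquely negated.
\end{lemma}

\begin{proof}
Write $\epsilon=1^\dag$ and $Z=\{z\in G:1+z\text{ is null}\}$. Then $Z=Z^{-1}$ contains $\epsilon$ and $\epsilon^{-1}$. For $u\in G$, the matrix $\left(\begin{smallmatrix}1&1\\1&u\end{smallmatrix}\right)$ has a nonzero solution exactly when $u\in ZZ$. It is singular exactly when $u\in\epsilon Z\cap\epsilon^{-1}Z$. Hence $ZZ=\epsilon Z\cap\epsilon^{-1}Z$. As both $\epsilon Z$ and $\epsilon^{-1}Z$ lie in $ZZ$, we may put
\[
U=ZZ=\epsilon Z=\epsilon^{-1}Z .
\]
Then $U^{-1}=U$ and $UU=(\epsilon Z)(\epsilon^{-1}Z)=U$. So $U$ is a subgroup containing $\epsilon^2$, and $Z=\epsilon U$.

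Let $a_0+a_1+\dots+a_p$ be null, with $a_i\in G$, and let $u\in U$. Consider the square matrix $A$ with unknowns $x_0,\dots,x_p$ and rows
\[
\epsilon^2ua_0x_0+\sum_{i=1}^p a_ix_i,\qquad \epsilon x_0+x_i\quad(1\le i\le p).
\]
It has the solution $x_0=(\epsilon^2u)^{-1}$, $x_1=\dots=x_p=1$, so it is singular. Now $|A|_+=\epsilon^2ua_0$ and $|A|_-=\epsilon(a_1+\dots+a_p)$. Therefore $ua_0+a_1+\dots+a_p$ is null. Thus nullity depends only on the classes of the terms modulo $U$. Negation is unique in the quotient because $Z$ is a single coset.
\end{proof}

The pair on $G/U$ again satisfies the determinant criterion, since singularity and the existence of a nonzero solution are unchanged.

\subsection{Hyperaddition}

The null sums of a hyperfield can be fused and split, and this characterizes them among tracts, cf.~\cite{BZ}. The next lemma shows that transposing a square matrix has the same effect.

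\begin{lemma}\label{hyp}
A uniquely negated pair satisfying Condition \Sq{} is modeled on a hyperfield $\mcH$ with $\mcH^\times=G$.
\end{lemma}

\begin{proof}
For $a,b\in G_0$ put $a\boxplus b=\{z\in G_0:a+b-z\text{ is null}\}$. This operation is commutative and compatible with multiplication by $G$. Unique negation gives $0\boxplus a=\{a\}$, and $0\in a\boxplus b$ exactly when $b=-a$.

For $a_1,\dots,a_p\in G_0$, consider the square matrix with rows
\[
x_{i+1}-x_i\quad(1\le i<p),\qquad \sum_{i=1}^p a_ix_i .
\]
It has a nonzero solution exactly when $\sum a_i$ is null. Its transpose has unknowns $y_1,\dots,y_{p-1},y$ and rows
\[
y_{i-1}+a_iy-y_i\quad(1\le i\le p),\qquad\text{where } y_0=y_p=0 .
\]
In a solution with $y=0$ all the $y_i$ vanish. So the transpose has a nonzero solution exactly when there are $y_i\in y_{i-1}\boxplus a_i$ with $y_0=y_p=0$. By \Sq,
\begin{equation}\label{chain}
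\sum_{i=1}^p a_i\text{ is null}\iff 0\in(\cdots((a_1\boxplus a_2)\boxplus a_3)\cdots)\boxplus a_p .
\end{equation}
Applying \eqref{chain} to the null sum $a+b-a-b$ shows that $a\boxplus b\ne\emptyset$. It also shows that $z\in(a\boxplus b)\boxplus c$ exactly when $a+b+c-z$ is null. This condition is symmetric in $a,b,c$, so $\boxplus$ is associative. Thus $G_0$ is a hyperfield, and by \eqref{chain} it has the given null sums.
\end{proof}

\subsection{Double distributivity}

\begin{lemma}\label{dd}
A hyperfield satisfying Condition \A3 for tangible $4\times4$ matrices is doubly distributive.
\end{lemma}

\begin{proof}
Let $z\in ac\boxplus ad\boxplus bc\boxplus bd$. The matrix
\begin{equation}\label{four}
\begin{pmatrix}
1&-1&0&0\\
a&b&-1&0\\
0&0&1&-1\\
-z&0&c&d
\end{pmatrix}
\end{equation}
has determinant $(a+b)(c+d)-z$, which is null. So it has a nonzero solution. By the first and third rows, this solution has the form $(x,x,y,y)$. The second row gives $y\in(a\boxplus b)x$, so $x\neq0$, and we may take $x=1$. The last row then gives $z\in y(c\boxplus d)\subseteq(a\boxplus b)(c\boxplus d)$.
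\end{proof}

\section{Condition \A3 (Proof of Theorem \ref{thA})}\label{detsec}

The tropical and signed tropical cases of the next result are essentially known, cf.~\cite{AGG2,AGR}. We include them, since the argument is short and allows any value group.

\begin{proposition}\label{sing}
Let $K/U$ be tropical, signed tropical, or $\RV(K)$ with $\mm^2=\mm$. Then every singular matrix over $K/U$ has a lift of determinant $0$.
\end{proposition}

\begin{proof}
Let $A$ be a singular $n\times n$ matrix. Choose a representative for each term of each entry, and multiply it by a variable of its own. Let $D$ be the determinant of the resulting matrix. The polynomial $D$ is a combination of squarefree monomials of degree $n$. These correspond bijectively to the terms of $|A|_+-|A|_-$, and their coefficients represent those terms. We need a zero of $D$ with all coordinates in $U$.

We may assume $D\ne0$. Divide $D$ by a coefficient of maximal absolute value, and let $\bar D$ be its reduction modulo $\mm$.

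\emph{Tropical case.} Here $\bar D$ has at least two monomials. Take a variable $u$ occurring in one of them but not in the other, and write $D=\alpha+\beta u$. The polynomials $\bar\alpha$ and $\bar\beta$ are nonzero. As $k$ is infinite, we can substitute units for the other variables so that $\alpha$ and $\beta$ become units. Take $u=-\alpha/\beta$.

\emph{Signed tropical case.} Here $\bar D$ has coefficients of both signs. Any given monomial dominates when its variables receive a large value and the other variables the value $1$. So $\bar D$ takes both signs at points with positive coordinates. Changing one coordinate at a time, we find two such points that differ only in a variable $u$, with $\bar D>0$ at one and $\bar D\le0$ at the other. Lift the remaining coordinates to $U$. Then $D=\alpha+\beta u$, where $\bar\beta\ne0$ and $-\bar\alpha/\bar\beta>0$. Again take $u=-\alpha/\beta$.

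\emph{Leading term case.} Here $D(1,\dots,1)\in\mm$. Choose a monomial $u_1\cdots u_n$ whose coefficient is a unit. Put $u_i=1+e_i$, and set the other variables equal to $1$. This gives a polynomial
\[
f=\sum_{S\subseteq\{1,\dots,n\}}f_S\prod_{i\in S}e_i,\qquad f_\emptyset\in\mm,\quad |f_{\{1,\dots,n\}}|=1 .
\]
We need a zero with all $e_i\in\mm$, and may assume $f_\emptyset\neq0$. Since $\mm=\mm^n$, there is $t\in\mm$ with $|t|^n\ge|f_\emptyset|$. Let $S$ be minimal among the nonempty sets satisfying $|f_S|\,|t|^{|S|}\ge|f_\emptyset|$, and fix $i\in S$. Put $e_j=t$ for $j\in S\setminus\{i\}$ and $e_j=0$ for $j\notin S$. Then $f=\alpha+\beta e_i$, and the minimality of $S$ gives
\[
|\alpha|=|f_\emptyset|,\qquad |\beta t|=|f_S|\,|t|^{|S|}\ge|f_\emptyset| .
\]
Hence $e_i=-\alpha/\beta$ lies in $\mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(ii)$\Rightarrow$(i) is trivial. (i)$\Rightarrow$(iii) follows from Lemmas~\ref{uniq}, \ref{hyp}, and~\ref{dd}.

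(iii)$\Rightarrow$(iv). Apply Proposition~\ref{BS}. In $\RV(K)$, both $[1-1]$ and $[1-1-1+1]$ equal the image of $\mm$. So double distributivity forces $\mm^2=\mm$.

(iv)$\Rightarrow$(ii) follows from Lemma~\ref{lifts} and Proposition~\ref{sing}. The last assertion is Lemma~\ref{dd}.
\end{proof}

We can now answer the question in \cite[\S7]{AGR} on pseudo-classical triples. These are the uniquely negated triples in which a sum of two elements of $\tT$ lies in $\tT\cup\mcA_0$, and in which $e+1=1$ for $e=1+(-1)$.

\begin{example}\label{pseudo}
Let $k$ be a field, and $\mcA=(k\times\Z)\cup\{0\}$. Put $(a,i)(b,j)=(ab,i+j)$. Let the sum of $(a,i)$ and $(b,j)$ be $(a,i)$ for $i<j$, and $(a+b,i)$ for $i=j$. Take $\tT=k^\times\times\Z$ and $\mcA_0=(\{0\}\times\Z)\cup\{0\}$. This is a pseudo-classical semiring triple, modeled on $\RV(k(\!(t)\!))$, with $t$ corresponding to $(1,1)$.

Condition \A3 fails. Indeed, take $a=c=1$, $b=d=-1$, and $z=t$ in \eqref{four}. The determinant equals $e$. But a nonzero solution $(x,x,y,y)$ would satisfy $|tx|<|y|<|x|$, which is impossible.

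If $\Z$ is replaced by $\Q$, then Theorem~\ref{thB} gives the full rank theorem, for every field $k$.
\end{example}

\section{A Helly theorem over valued fields (Proof of Theorem \ref{thC})}\label{hellysec}

Following the approach of \cite{AGG3} in the tropical case, we look for a sub-fixed point of a min-max function. The new point is that, for cones, the minimum is taken over bases of linear forms, and a single basis attains it in all coordinates at once.

Fix a nontrivial divisible ordered abelian group $\Gamma'\supseteq\Gamma$.

\subsection{Min-max functions}

A \textbf{min-max function} of $w=(w_1,\dots,w_n)\in(\Gamma'_0)^n$ is a finite minimum of functions $\max_j\gamma_jw_j$ with $\gamma_j\in\Gamma_0$. Such functions are closed under substitution. Over the reals, the next lemma is a form of the duality theorem for min-max functions \cite{GG,AGG3}. We prove it for arbitrary $\Gamma$ by elimination.

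\begin{lemma}\label{alt}
Let $F_1,\dots,F_n$ be min-max functions. Then one of the following holds.
\begin{enumerate}
\item There is a nonzero $w\in\Gamma_0^n$ with $F_i(w)\ge w_i$ for all $i$.
\item There is $w\in(\Gamma')^n$ with $F_i(w)<w_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n>1$ write $w=(w',w_n)$ and
\[
F_n(w)=\min_s\max\bigl(\gamma_sw_n,\,L_s(w')\bigr).
\]
If every $\gamma_s\ge1$, then $(0,\dots,0,1)$ satisfies (i). Otherwise let $L=\min\{L_s:\gamma_s<1\}$, and apply induction to the functions $F_i(w',L(w'))$ for $i<n$.

If $w'$ satisfies (i) for these functions, then $(w',L(w'))$ satisfies (i). Suppose instead that $w'$ satisfies (ii). Since $\Gamma'$ is dense and has no least element, the strict inequalities $F_i(w',w_n)<w_i$, $i<n$, persist for some $w_n\in\Gamma'$ with $w_n>L(w')$. Using an $s$ that attains the minimum in $L(w')$, we get $F_n(w)<w_n$ as well.
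\end{proof}

\subsection{Adapted bases}

Let $C_1,\dots,C_m$ be cones, given as in \eqref{cone} by forms $c_s$ and coefficients $r_{s,j}$. Assume that the $c_s$ span the dual of $K^n$. Call $B\subseteq\{1,\dots,m\}$ a \textbf{basis} if $(c_b)_{b\in B}$ is a basis of the dual, and let $(y^b)_{b\in B}$ be the corresponding dual basis of $K^n$. Put
\[
\rho_s(w)=\max_jr_{s,j}w_j,\qquad F_i^B(w)=\max_{b\in B}|y_i^b|\,\rho_b(w),\qquad F_i=\min_BF_i^B .
\]
Each $F_i$ is a min-max function.

\begin{lemma}\label{adapt}
For each $w\in(\Gamma'_0)^n$ there is a basis $B$ such that
\begin{equation}\label{ad}
|c_s(y^b)|\,\rho_b(w)\le\rho_s(w)\qquad\text{for all $s$ and all $b\in B$.}
\end{equation}
For this basis, $F_i^B(w)=F_i(w)$ for every $i$.
\end{lemma}

\begin{proof}
Write $\rho_s$ for $\rho_s(w)$. Among the bases containing as many indices $b$ with $\rho_b=0$ as possible, choose $B$ to maximize
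\[
|\det(c_b)_{b\in B}|\cdot\prod_{b\in B,\ \rho_b\neq0}\rho_b^{-1}.
\]
In proving \eqref{ad} we may assume that $s\notin B$, $c_s(y^b)\ne0$, and $\rho_b\ne0$. Replacing $b$ by $s$ then gives another basis, and multiplies the absolute value of the determinant by $|c_s(y^b)|$. The first maximality gives $\rho_s\ne0$, and the second gives \eqref{ad}.

Let $B'$ be any basis, with dual basis $(z^s)_{s\in B'}$. Then $y^b=\sum_{s\in B'}c_s(y^b)z^s$. By \eqref{ad},
\[
|y_i^b|\,\rho_b\le\max_{s\in B'}|z_i^s|\,\rho_s=F_i^{B'}(w).
\]
Hence $F^B_i(w)\le F_i^{B'}(w)$.
\end{proof}

\subsection{Constructing a common point}

We prove a version with an error factor, which will be needed for finite residue fields.

\begin{proposition}\label{helly}
Let $n\ge2$ and $\delta\in\Gamma$. Suppose $\Sigma\subseteq\mcO$ is a set of $n$ elements, containing $0$, with $|t-t'|\ge\delta$ for all distinct $t,t'\in\Sigma$. Let $C_1,\dots,C_m$ be cones in $K^n$, and suppose that each subfamily of at most $n$ cones has a common nonzero point. Then there is a nonzero $x\in K^n$ such that
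\[
\delta\,|c_s(x)|\le\max_jr_{s,j}|x_j|\qquad(1\le s\le m).
\]
\end{proposition}

\begin{proof}
If the $c_s$ do not span the dual, take $x$ in their common kernel. Otherwise apply Lemma~\ref{alt} to the functions $F_i$ above.

Suppose first that $w$ satisfies Lemma~\ref{alt}(ii), and take $B$ from Lemma~\ref{adapt}. By hypothesis there is a nonzero $x\in\bigcap_{b\in B}C_b$. Let $\theta=\max_j|x_j|/w_j$, so that $|c_b(x)|\le\theta\rho_b(w)$ for $b\in B$. From $x=\sum_{b\in B}c_b(x)y^b$ we obtain
\[
|x_i|\le\theta F_i^B(w)=\theta F_i(w)<\theta w_i\qquad\text{for all }i,
\]
contrary to the definition of $\theta$.

So some $w$ satisfies Lemma~\ref{alt}(i). Take $B$ from Lemma~\ref{adapt}, and choose $\pi_b\in K$ with $|\pi_b|=\rho_b(w)$. For $t\in\Sigma^B$ put
\[
x(t)=\sum_{b\in B}t_b\pi_by^b .
\]
By \eqref{ad}, $|c_s(x(t))|\le\rho_s(w)$ for all $s$ and $t$.

For each $i$ with $w_i\ne0$, let $E_i=\{t\in\Sigma^B:|x_i(t)|<\delta w_i\}$. Since $F_i^B(w)\ge w_i$, some $b$ satisfies $|\pi_by_i^b|\ge w_i$. Once the other coordinates of $t$ are fixed, at most one value of $t_b$ puts $t$ in $E_i$. Thus $|E_i|\le n^{n-1}$. Each $E_i$ contains $0$, so their union has at most $1+n(n^{n-1}-1)<n^n$ elements.

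Take $t$ outside this union and put $x=x(t)$. Then $|x_i|\ge\delta w_i$ for all $i$. Hence $x\ne0$, and $\delta|c_s(x)|\le\delta\rho_s(w)\le\max_jr_{s,j}|x_j|$.
\end{proof}

\begin{example}\label{sharp}
Suppose $k$ has $q$ elements, and let $n=q+1$. Choose units $\lambda_3,\dots,\lambda_n$ whose residues run through $k^\times$. Consider the cones
\begin{align}
x_j&=x_1+\lambda_jx_2&&(3\le j\le n),\label{lin}\\
|x_{j-1}|&\le|x_j|&&(j\in\Z/n\Z).\label{cyc}
\end{align}
At a common nonzero point all the $|x_j|$ would be equal, by \eqref{cyc}. But then $|x_1+\lambda_jx_2|<|x_1|$ for some $j$, contradicting \eqref{lin}.

On the other hand, any $n$ of these cones have a common nonzero point. The $n$ cones \eqref{cyc} contain $(1,\dots,1)$. Any other choice omits some inequality $|x_{j-1}|\le|x_j|$. The plane \eqref{lin} contains a point whose $j$-th coordinate is $0$ and whose other coordinates are units. This point satisfies all the remaining conditions.
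\end{example}

\begin{proof}[Proof of Theorem \ref{thC}]
If $k$ has at least $n$ elements, apply Proposition~\ref{helly} with $\delta=1$, taking $\Sigma$ with distinct residues. If $k$ has $q<n$ elements, use Example~\ref{sharp} in the first $q+1$ coordinates, together with the cones $x_j=0$ for $j>q+1$. A subfamily of $n$ cones either omits one of the latter, and then contains a coordinate vector, or includes only $q+1$ cones from the example.
\end{proof}

Here is a reformulation for matrices whose entries are known only approximately.

\begin{corollary}
Suppose $k$ has at least $n$ elements. Let $\mathbf A$ be the set of $m\times n$ matrices $(a_{s,j})$ over $K$ satisfying $|a_{s,j}-c_{s,j}|\le r_{s,j}$, for given $c_{s,j}\in K$ and $r_{s,j}\in\Gamma_0$. If every member of $\mathbf A$ has rank $n$, then there is one $n\times n$ minor which vanishes nowhere on $\mathbf A$.
\end{corollary}

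\begin{proof}
The vectors annihilated by some admissible choice of row $s$ form the cone given by $c_s=\sum_jc_{s,j}x_j$ and the $r_{s,j}$. Apply Theorem~\ref{thC}; the case $n=1$ is trivial.
\end{proof}

\section{Condition \A2 (Proof of Theorem \ref{thB})}\label{ranksec}

\begin{proposition}\label{Helholds}
Condition \Hel{} holds for all matrices over the following hyperfields.
\begin{enumerate}
\item Tropical hyperfields.
\item $K/(1+I)$, unless $k$ is finite and $I$ is a nonzero principal ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $n\ge2$. We represent vectors by elements of $K^n$.

(i) A vector $x$ solves a row exactly when each term $ax_j$ of that row has absolute value at most the maximum for the other terms (an empty maximum being $0$). Each such inequality defines a cone. Any $n$ of these cones come from at most $n$ rows, and $k$ is infinite. So Theorem~\ref{thC} applies.

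(ii) For $I=0$ this is linear algebra over $K$, so assume $I\neq 0$. Let $c_s$ be a lift of row $s$. Let $r_{s,j}$ be the largest absolute value of a term of the entry $a_{s,j}$, or $0$ if this entry is empty. By Example~\ref{exs}(i), $x$ solves row $s$ exactly when
\begin{equation}\label{approx}
|c_s(x)|\le|\pi|\max_jr_{s,j}|x_j|
\end{equation}
for some $\pi\in I$. Suppose every set of at most $n$ rows has a nonzero solution. There are finitely many such sets, so a single nonzero $\pi\in I$ serves for all of them. With this $\pi$, the inequalities \eqref{approx} define cones. If $k$ is infinite, we are done by Theorem~\ref{thC}.

If $I$ is not principal, choose $\pi=\pi_1,\pi_2,\dots,\pi_n\in I$ with strictly increasing absolute values. Apply Proposition~\ref{helly} with
\[
\Sigma=\{0,\pi_2/\pi_n,\dots,\pi_n/\pi_n\},\qquad\delta=|\pi/\pi_n| .
\]
We obtain a nonzero $x$ satisfying \eqref{approx} for all $s$, with $\pi_n$ in place of $\pi$.
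\end{proof}

The signed tropical case is excluded by the example of \cite{AGG1,AGR}, which we recall.

\begin{example}\label{signs}
Over a signed tropical hyperfield, consider the four rows $x\pm y\pm z$. Given a nonzero vector, the signs can be chosen so that all terms of maximal absolute value coincide. So there is no nonzero solution. However, for signs $\eta,\eta'$, the vector $(1,\eta,\eta')$ solves the three rows other than $x+\eta y+\eta'z$. Thus \Hel{} fails.

By Lemma~\ref{lifts}, all $3\times3$ submatrices are singular. Adding a zero column gives a $4\times4$ matrix which violates \A2.
\end{example}

\begin{proof}[Proof of Theorem \ref{thB}]
Among the hyperfields of Theorem~\ref{thA}(iv), exactly the signed tropical ones satisfy $1\boxplus1=\{1\}$. So (iii) and (iv) are equivalent. The implication (ii)$\Rightarrow$(i) is trivial.

Assume (i). By Lemma~\ref{imps}(iv), the determinant criterion and \Hel{} hold for tangible matrices. Theorem~\ref{thA} and Example~\ref{signs} give (iv).

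Assume (iv). The determinant criterion holds for all matrices by Theorem~\ref{thA}. So does \Hel, by Proposition~\ref{Helholds}, since an idempotent $\mm$ is not a nonzero principal ideal. Lemma~\ref{imps}(iv) gives (ii).

The last assertion follows from Lemma~\ref{dd} and Example~\ref{signs}.
\end{proof}

\section{Row rank and column rank (Proofs of Theorems \ref{thD} and \ref{thE})}\label{symsec}

Counterexamples are easiest to write with non-tangible entries. The next lemma converts them into tangible ones.

\begin{lemma}\label{expand}
If a hyperfield satisfies Condition \Sy{} for tangible matrices, then it satisfies Condition \Hel{} for all matrices.
\end{lemma}

\begin{proof}
Let $A$ have $n$ columns and no nonzero solution. Write its $i$-th row as $\sum_{l=1}^{q_i}g_{i,l}\,x_{j(i,l)}$, with $g_{i,l}\in G$. Introduce $q_i$ new unknowns $y_{i,l}$, and replace this row by the \emph{block} of $q_i+1$ tangible rows
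\[
\sum_lg_{i,l}\,y_{i,l},\qquad y_{i,l}-x_{j(i,l)}\quad(1\le l\le q_i).
\]
The enlarged system has no nonzero solution. By Lemma~\ref{imps}(iii), it has a subsystem $\mathcal E$ of at most $n+\sum q_i$ rows with no nonzero solution.

The system $\mathcal E$ contains at least $q_i$ rows of block $i$. Otherwise \A4 would give a nonzero solution supported on the unknowns $y_{i,l}$. Hence $\mathcal E$ contains at most $n$ complete blocks.

Suppose the corresponding rows of $A$ had a nonzero solution $x$. Put $y_{i,l}=x_{j(i,l)}$ whenever the row $y_{i,l}-x_{j(i,l)}$ belongs to $\mathcal E$. This leaves at most one unknown unassigned in each block. When there is one, choose it so that the first row of the block is null, which is possible because hypersums are nonempty. We get a nonzero solution of $\mathcal E$, a contradiction.
\end{proof}

\subsection{Krasner's hyperfields}

\begin{proof}[Proof of Theorem \ref{thD}]
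The positive assertion follows from Lemma~\ref{lifts}, Proposition~\ref{Helholds}(ii), and Lemma~\ref{imps}(iii).

Now let $I=\pi\mcO\ne0$, and let $k$ be finite. In the notation of Example~\ref{sharp}, consider the rows
\[
x_1+\lambda_jx_2-x_j\quad(3\le j\le n),\qquad (1-1)x_j+\pi x_{j-1}\quad(j\in\Z/n\Z).
\]
A row of the second type is null exactly when $|x_{j-1}|\le|x_j|$. A row of the first type is null when \eqref{lin} holds. It is not null when $|x_1+\lambda_jx_2|<|x_1|=|x_2|=|x_j|$. The argument of Example~\ref{sharp} therefore shows that \Hel{} fails. By Lemma~\ref{expand}, \Sy{} fails for some tangible matrix.
\end{proof}

\begin{remark}
Theorems~\ref{thA}, \ref{thB}, and~\ref{thD} give the complete picture for stringent hyperfields. All of them satisfy \A1 and \A4, by Lemma~\ref{lifts}.
\begin{center}
\begin{tabular}{lccc}
&\A3&\A2&\Sy\\\hline
tropical&yes&yes&yes\\
signed tropical&yes&no&no\\
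$\RV(K)$, $\mm^2=\mm$&yes&yes&yes\\
$\RV(K)$, $\mm^2\neq\mm$, $k$ infinite&no&no&yes\\
$\RV(K)$, $\mm^2\neq\mm$, $k$ finite&no&no&no
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
Unlike the rank theorem, Condition \Sy{} cannot be tested on matrices of bounded size. For a prime $p$, it fails over $\RV(\Q_p)$. Yet by Theorem~\ref{thC} and \eqref{approx}, \Hel{} holds there for matrices with at most $p$ columns. So \Sy{} holds for all matrices with at most $p$ rows and at most $p$ columns.
\end{remark}

\subsection{Finite pairs}

Almost all finite hyperfields satisfy Condition \A4, by Le and Lowen \cite{LL}. Theorem~\ref{thE} shows that Condition \Sy{} is far more restrictive.

\begin{proof}[Proof of Theorem \ref{thE}]
$(\Leftarrow)$ The case of a field is classical. Let $\mcH$ be weak, and let the tangible matrix $A$ have $n$ columns, which are independent. It suffices to find $n$ independent rows. We use induction on $n$.

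The rows with exactly two nonzero entries are the edges of a multigraph on the columns. A cycle with rows $a_ix_i+b_ix_{i+1}$ has a nonzero solution on its own columns exactly when $\prod a_i=\prod(-b_i)$, and the same condition applies to its transpose. Call such a cycle \emph{consistent}.

Suppose every cycle is consistent and no row has exactly one nonzero entry. Then some $x\in G^n$ solves all the rows with two nonzero entries. It solves the other rows because $\mcH$ is weak, a contradiction.

So a row with one nonzero entry, or an inconsistent cycle, gives a nonempty square submatrix $B$ with independent rows, and these rows of $A$ vanish outside $B$. By induction, the remaining columns contain as many independent rows as there are such columns. Together with the rows of $B$, they form a block triangular matrix with $n$ independent rows.

$(\Rightarrow)$ By Lemma~\ref{hyp}, we may work in a finite hyperfield $\mcH$ with group $G$. By Lemma~\ref{expand}, \Hel{} holds for all matrices. Assume that $\mcH$ is not a field. Then $[1-1]$ contains some $z\ne0$. Indeed, otherwise any $x,y\in a\boxplus b$ would satisfy $[x-y]\subseteq[a-a+b-b]=\{0\}$, forcing $x=y$.

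\emph{Step 1: $[1-1]=\mcH$.} Put $\omega=\sum_{g\in G}g(1-1)$. Then $[\omega]$ contains $0$ and every $gz$, so $[\omega]=\mcH$. Consider the rows
\[
g(1-1)x-y\quad(g\in G),\qquad\omega y-x .
\]
The vector $(1,0)$ solves all rows of the first type, and $(1,gz)$ solves row $g$ and the last row. By \Hel{} there is a common nonzero solution $(x,y)$. The rows of the first type force $x\ne0$, and then the last row forces $y\ne0$. So $y/(gx)\in[1-1]$ for every $g\in G$, as claimed.

If $a+\alpha$ is null with $a\in G$, then $-a\in[\alpha]$, so $[a+\alpha]\supseteq[a-a]=\mcH$. Consequently, any sum containing a nonempty null subsum is null.

\emph{Step 2: the non-null sums have bounded length.} Otherwise, by Step 1, there are non-null sums of every positive length. Choose $n$ with $n(1-1/|G|)^{n-1}<1$, and let $A$ be the matrix whose rows are all the elements of $G^n$. Given a nonzero vector, some row turns it into a non-null sum. So $A$ has no nonzero solution.

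Now take $x\in G^n$ uniformly at random. A given row is null at $x$ whenever its first term is the negative of another term. So it fails to be null with probability at most $(1-1/|G|)^{n-1}$. Hence any $n$ rows have a common nonzero solution, contrary to \Hel.

\emph{Step 3: $\mcH$ is weak.} Let $p$ be the greatest length of a non-null sum, and suppose $p\ge3$. Take a non-null sum $\alpha+a$, where $a\in G$ and $\alpha$ has length $p-1$. By Step 1, $\alpha$ is not null. Consider the rows $g\alpha x-y$, for $g\in G$.

For $g,h\in G$, the sum $g\alpha-h\alpha$ has length $2p-2>p$, so it is null. Thus $[g\alpha]$ meets $[h\alpha]$, and any two rows have a common solution with $x=1$. By \Hel{} all the rows have a common nonzero solution $(x,y)$. Here $x\ne0$, and $y\neq0$ because $\alpha$ is not null. So $y/(gx)\in[\alpha]$ for every $g\in G$. In particular $-a\in[\alpha]$, a contradiction.
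\end{proof}

\end{document}
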